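# Observability and control for the Schrödinger equation with point scatterers on flat tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Schrödinger equation with finitely many point scatterers on a rational flat torus of dimension 2 or 3 is observable, and therefore exactly controllable, from every nonempty open set in every positive time. The positions and couplings of the scatterers are arbitrary, and a continuous potential may be added. The eigenfunctions have mass uniformly bounded from below on every open set, without any exceptional subsequence. On an irrational rectangular 2-torus, the same results hold if the open set meets the closed geodesics through the scatterers. The main step estimates the point sources from the observation, by means of rational rotations of the frequency lattice.

**Key words.** Observability, controllability, Schrödinger equation, point interactions, Šeba billiard

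**AMS subject classifications.** 93B07, 93B05, 35Q41, 81Q50, 11P21

## Introduction

This article deals with the internal control of a Schrödinger equation perturbed by Dirac masses. Let $\mathbb T=\mathbb R^d/\Gamma$ be a flat torus with $d\in\{2,3\}$, let $Y\subset\mathbb T$ be finite and let $V\in C(\mathbb T,\mathbb R)$. A *Hamiltonian with point scatterers at $Y$* is any self-adjoint extension $H$, in $L^2(\mathbb T)$, of the operator $-\Delta+V$ defined on $C_c^\infty(\mathbb T\setminus Y)$. This class gives a meaning to the formal expression $-\Delta+V+\sum_y\alpha_y\delta_y$, see [1, 8]. We consider
$$
i\partial_tu=Hu,\qquad u(0)=u_0\in L^2(\mathbb T). \tag{0.1}
$$

Without scatterers, any nonempty open set observes this equation on the standard torus, although the geometric condition of G. Lebeau [14] may fail. For $V=0$, this is due to A. Haraux [9], S. Jaffard [10] and V. Komornik [11]. Potentials were then added by N. Burq and M. Zworski [7] in dimension 2, and by N. Anantharaman and F. Macià [2] in any dimension. J. Bourgain, N. Burq and M. Zworski [5] reached $L^2$ potentials on rectangular 2-tori. We refer to N. Burq and H. Zhu [6] for rough settings in higher dimension.

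The argument of [5] approximates the potential by smooth ones and relies on uniform $L^4$ bounds. For a Dirac mass one would need uniform pointwise bounds, and these already fail for the eigenfunctions of the square torus. To our knowledge, it was not known whether observability from arbitrary open sets survives even one scatterer on that torus.

The eigenfunctions of $H$ have been much studied in quantum chaos since the work of P. Šeba [17], mostly for $V=0$ and one scatterer. In dimension 2, Z. Rudnick and H. Ueberschär [16] proved equidistribution in position along a subsequence of density one. On the square torus, P. Kurlberg and H. Ueberschär [13] extended this to phase space, while P. Kurlberg and L. Rosenzweig [12] found sequences which do not equidistribute. N. Yesha [19] proved equidistribution in position of all the perturbed eigenfunctions of the cubic 3-torus. See [18] for a survey. A control result has to cover the exceptional eigenfunctions too, as well as all superpositions.

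Our results hold under either of two assumptions, stated below. They apply in the following cases, for any $Y$:

- the square or hexagonal 2-torus and the cubic 3-torus, with any nonempty open set;
- $\mathbb R^2/(a\mathbb Z\times b\mathbb Z)$ with $a^2/b^2\in\mathbb Q$, with any nonempty open set;
- any rectangular 2-torus, with an open set meeting the closed geodesics through $Y$.

**Theorem 0.1.** *Let $\omega\subset\mathbb T$ be a nonempty open set, and suppose that Assumption 1 or Assumption 2 holds. For every Hamiltonian $H$ with point scatterers at $Y$ and every $T>0$, there is $C>0$ such that*
$$
\|u_0\|_{L^2(\mathbb T)}^2\le C\int_0^T\|e^{-itH}u_0\|_{L^2(\omega)}^2\,dt\qquad\text{for all }u_0\in L^2(\mathbb T). \tag{0.2}
$$

Controllability and stabilization follow.

**Theorem 0.2.** *Under the same hypotheses:*

1. *For all $T>0$ and $u_0,u_1\in L^2(\mathbb T)$, there is $G\in L^2(]0,T[\times\omega)$ such that the solution of $i\partial_tu=Hu+\mathbf 1_\omega G$, $u(0)=u_0$, satisfies $u(T)=u_1$.*
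2. *If $a\in L^\infty(\mathbb T)$ is nonnegative and bounded from below on $\omega$ by a positive constant, there are $C,\gamma>0$ such that $\|e^{-it(H-ia)}\|_{L^2\to L^2}\le Ce^{-\gamma t}$ for $t\ge0$.*

We also obtain a stationary estimate, in which no condition at all is imposed at the points of $Y$.

**Theorem 0.3.** *Let $\omega$ be as in Theorem 0.1. There is $C>0$ such that, for all $E\ge0$ and all $u,h\in L^2(\mathbb T)$ with*
$$
(-\Delta+V-E)u=h\quad\text{in }\mathbb T\setminus Y,
$$
*we have $\|u\|_{L^2(\mathbb T)}\le C\big(\|u\|_{L^2(\omega)}+\|h\|_{L^2(\mathbb T)}\big)$.*

Thus every normalized eigenfunction of nonnegative energy has mass at least $C^{-2}$ in $\omega$. The constant does not depend on the extension $H$, so the bound also covers energy dependent couplings, such as the strong coupling regime of [18]. On a rational torus, every weak limit of the densities $|u|^2dx$ of such eigenfunctions therefore has full support. Šeba's billiard in a rectangle is treated in Corollary 4.1.

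We now state the assumptions. Let $\Lambda=\{\mu\in\mathbb R^d:\mu\cdot\Gamma\subset2\pi\mathbb Z\}$ be the lattice of frequencies. The first assumption is arithmetic and involves neither $\omega$ nor $Y$.

**Assumption 1** (Rational torus). *There is $c_0>0$ such that $\mu\cdot\mu'\in c_0\mathbb Z$ for all $\mu,\mu'\in\Lambda$.*

After a dilation, we may and do take $c_0=1$. The second assumption is geometric.

**Assumption 2** (Control of the scatterers). *$\mathbb T$ is a rectangular 2-torus, and every closed geodesic through a point of $Y$ meets $\omega$.*

Long closed geodesics meet $\omega$ automatically, so Assumption 2 is a finite list of conditions. We do not know whether it can be dropped on irrational 2-tori, and we do not treat irrational 3-tori.

Let us describe the proof. The overall scheme is the compactness and uniqueness argument of C. Bardos, G. Lebeau and J. Rauch [4]. A solution of (0.1) solves the regular equation with unknown point sources on $Y$. We show that, if a high frequency solution is small on $\omega$, then the field created by these sources is small everywhere. The known theorems then apply.

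The difficulty in dimension 2 comes from the lines of $\Lambda$ which are almost tangent to the circle $|\mu|^2=E$. On such a line, the Fourier coefficients of a Green function can be of the form $(j^2+b)^{-1}$, $j\in\mathbb Z$, with $b$ large. They describe a beam concentrated on a closed geodesic through the scatterer, and $\omega$ may miss it. On a rational torus, we construct a rotation which sends a fixed proportion of each such line to lattice points of the same length, in a direction that $\omega$ controls. A source cannot excite the first line without exciting the second. With several scatterers, the rotation is chosen so that their contributions cannot cancel on the second line alone.

Rotations which map a sublattice of finite index into the lattice are classical in crystallography, see [3]. Step 3 in the proof of Proposition 3.1 borrows the estimate of Fourier correlations from [16] and the separation of resonant frequencies from [2].

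Throughout, $\mathbb T$ carries its normalized measure, $\|\cdot\|$ is the norm of $L^2(\mathbb T)$, and $\widehat u(\mu)=\int u\,e^{-i\mu\cdot x}$. We write $\langle s\rangle=(1+s^2)^{1/2}$. The constants $C,c>0$ may change from line to line, and never depend on the energy or on the solution.

## 1. Some properties of the Helmholtz equation with point sources

We call $(u,g)\in L^2(\mathbb T)^2$ a *solution at energy* $E\in\mathbb R$ if $(-\Delta-E)u=g$ in $\mathbb T\setminus Y$. We set
$$
e_\mu=|\mu|^2-E,\qquad \lambda=\sqrt E\quad\text{when }E>0.
$$

**Lemma 1.1.** *For every solution $(u,g)$ at energy $E$, there is a unique $f\in\mathbb C^Y$ such that $(-\Delta-E)u=g+\sum_yf_y\delta_y$ on $\mathbb T$, that is,*
$$
e_\mu\widehat u(\mu)=\widehat g(\mu)+F(\mu),\qquad F(\mu):=\sum_{y\in Y}f_ye^{-i\mu\cdot y}. \tag{1.1}
$$
*In particular,*
$$
\frac{|F(\mu)|}{\langle e_\mu\rangle}\le|\widehat u(\mu)|+|\widehat g(\mu)|. \tag{1.2}
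$$
*If $E$, $\|u\|$ and $\|g\|$ stay bounded, then $u$ stays in a compact subset of $L^2(\mathbb T)$.*

*Proof.* The distribution $(-\Delta-E)u-g$ belongs to $H^{-2}$ and is supported in $Y$. Since $d\ge2$, a distribution $P(D)\delta_y$, with $P$ a polynomial, belongs to $H^{-2}$ only if $P$ is constant. This gives (1.1), hence (1.2).

Testing against fixed smooth functions gives $|f|\le C(\langle E\rangle\|u\|+\|g\|)$. Compactness follows from
$$
u=(1-\Delta)^{-1}\big((1+E)u+g\big)+\sum_yf_y(1-\Delta)^{-1}\delta_y,
$$
where $(1-\Delta)^{-1}\delta_y\in L^2$ because $d\le3$. ∎

**Corollary 1.1.** *Every Hamiltonian $H$ with point scatterers has compact resolvent and is bounded from below.*

*Proof.* For $u\in D(H)$, the pair $(u,Hu-Vu)$ is a solution at energy $0$. This gives the compactness. The condition $f=0$ defines a subspace of $D(H)$ of codimension at most $\#Y$. On it, $u\in H^2(\mathbb T)$ and $(Hu,u)\ge(\min V)\|u\|^2$. So at most $\#Y$ eigenvalues lie below $\min V$. ∎

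An *angular cut-off* is a function $\psi\in C^\infty(S^{d-1},[0,1])$, extended by $\psi(\xi)=\psi(\xi/|\xi|)$ and $\psi(0)=0$. The next lemma says that point sources radiate into every cone. It is proved in Appendix A.

**Lemma 1.2.** *Let $\psi\ne0$ be an angular cut-off. For $\lambda$ large enough and all $f\in\mathbb C^Y$,*
$$
\lambda^{d-11/4}|f|^2\le C\sum_{\mu\in\Lambda}\psi(\mu)^2\frac{|F(\mu)|^2}{\langle e_\mu\rangle^2}.
$$

**Lemma 1.3.** *For $\lambda$ large enough, every solution at energy $\lambda^2$ satisfies*
$$
\sum_{|e_\mu|>\lambda^{15/16}}|\widehat u(\mu)|^2\le C\lambda^{-1/8}\big(\|u\|^2+\|g\|^2\big).
$$

*Proof.* There are $O((\lambda+j)^{d-1})$ points of $\Lambda$ with $j\le\big||\mu|-\lambda\big|<j+1$, and they satisfy $|e_\mu|\ge j(\lambda+j)/2$. Treating $j=0$ separately, we get
$$
\sum_{|e_\mu|>\lambda^{15/16}}e_\mu^{-2}\le C\lambda^{d-1-15/8}+C\sum_{j\ge1}\frac{(\lambda+j)^{d-3}}{j^2}\le C\lambda^{d-23/8}.
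$$
Lemma 1.2 and (1.2) give $|f|^2\le C\lambda^{11/4-d}(\|u\|^2+\|g\|^2)$. It remains to divide (1.1) by $e_\mu$. ∎

We next introduce the part of phase space which $\omega$ sees directly:
$$
\mathcal G=\{(x,\theta)\in\mathbb T\times S^{d-1}:\ x+\mathbb R\theta\text{ meets }\omega\}.
$$
This set is open. A direction $\theta$ is *controlled* if $\mathbb T\times\{\theta\}\subset\mathcal G$. The controlled directions form a symmetric set, which is open because $\mathbb T$ is compact. It is nonempty, since it contains the directions of the dense geodesics.

When $d=2$, all but finitely many directions are controlled. Indeed, a geodesic which is not dense is a level set of $q\cdot x$ modulo $2\pi$ for some primitive $q\in\Lambda$. A disc of radius $r$ meets all these level sets as soon as $r|q|>\pi$.

A *controlled operator* is an operator $B=\chi(x)\psi(D)$, where $\chi\in C^\infty(\mathbb T,[0,1])$, $\psi$ is an angular cut-off, and $\operatorname{supp}\chi\times\operatorname{supp}\psi\subset\mathcal G$.

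**Lemma 1.4.** *Let $B$ be a controlled operator and $\varepsilon>0$. There are $C$ and $E_0$ such that every solution at energy $E\ge E_0$ satisfies*
$$
\|Bu\|+\|B(Vu)\|\le C\|u\|_{L^2(\omega)}+\varepsilon\big(\|u\|+\|g\|\big).
$$

*Proof.* Otherwise, there are solutions $(u_n,g_n)$ at energies $\lambda_n^2\to+\infty$ with
$$
\|u_n\|+\|g_n\|=1,\qquad\|u_n\|_{L^2(\omega)}\to0,\qquad\|Bu_n\|+\|B(Vu_n)\|\ge\varepsilon.
$$
Let $z_n$ be the part of $u_n$ with frequencies in $\{|e_\mu|\le\lambda_n^{15/16}\}$. By Lemma 1.3, $\|u_n-z_n\|\to0$. Moreover $\|(\lambda_n^{-2}\Delta+1)z_n\|=o(\lambda_n^{-1})$.

Extract a subsequence along which $z_n$ has a semiclassical measure $\mathfrak m$ at scale $\lambda_n^{-1}$. This measure is carried by $\mathbb T\times S^{d-1}$ and is invariant under the geodesic flow [20, Chapter 5]. It vanishes over $\omega$, hence on $\mathcal G$. For every smooth function $W$ on $\mathbb T$,
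$$
\|B(Wz_n)\|^2\to\int|\chi\psi W|^2\,d\mathfrak m=0.
$$
By uniform approximation, the same holds for continuous $W$. The choices $W=1$ and $W=V$ give a contradiction. ∎

## 2. Estimate of the sources

For $q\in\Lambda\setminus\{0\}$ and a solution $(u,g)$ at energy $E$, define
$$
w_q(\mu)=\frac1{1+e_\mu^2+(q\cdot\mu)^2},\qquad N_q^2=\sum_{\mu\in\Lambda}|F(\mu)|^2w_q(\mu).
$$
By (1.2), $N_q\le\|u\|+\|g\|$.

We say that a quantity attached to solutions is *dominated* if there are finitely many controlled operators $B_i$ and a constant $C$ such that, for all solutions at large enough energy, it is at most
$$
C\sum_i\big(\|B_iu\|^2+\|B_ig\|^2\big)+C\lambda^{-1}\big(\|u\|^2+\|g\|^2\big).
$$

**Proposition 2.1.** *Under Assumption 1 or Assumption 2, $N_q^2$ is dominated for every $q\in\Lambda\setminus\{0\}$.*

The proof occupies this section. Constants may depend on $q$. Parallel vectors give comparable weights, so we take $q$ primitive.

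Let $\psi\ne0$ be an angular cut-off supported in the controlled directions. Then $\psi(D)$ is a controlled operator. By (1.2) and Lemma 1.2,
$$
\sum_\mu\psi(\mu)^2\frac{|F(\mu)|^2}{\langle e_\mu\rangle^2}\quad\text{and}\quad\lambda^{d-11/4}|f|^2\quad\text{are dominated.} \tag{2.1}
$$

### 2.1. Dimension 3

Here Assumption 1 holds. Fix integers $n\ge0$ and $j$, and consider the $\mu\in\Lambda$ with $|\mu|^2=n$ and $q\cdot\mu=j$. The vector $|q|^2\mu-jq$ determines $\mu$. It belongs to the rank two lattice $\Lambda\cap q^\perp$ and has squared length $|q|^4n-|q|^2j^2$.

A positive definite integral binary form represents an integer $m\ge0$ in $O_\varepsilon((1+m)^\varepsilon)$ ways. So there are at most $C(1+n)^{1/10}$ such $\mu$, and
$$
\sum_\mu w_q(\mu)\le C\sum_{n\ge0}\ \sum_{|j|\le|q|\sqrt n}\frac{(1+n)^{1/10}}{1+(n-E)^2+j^2}\le CE^{1/10}\log E\le C\lambda^{1/4}.
$$
Thus $N_q^2\le C\lambda^{1/4}|f|^2$, which is dominated by (2.1).

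### 2.2. Dimension 2: reduction to the grazing lines

Put $\nu=q/|q|$ and let $\tau$ be a unit vector orthogonal to $q$. The lattice $\Lambda$ is the disjoint union of the *lines* $\ell=\mu_0+\mathbb Zq$. They are indexed by $\sigma=\mu_0\cdot\tau$, which runs through a discrete subgroup of $\mathbb R$. On such a line,
$$
e_\mu=p^2-\beta,\qquad\text{where } p=\mu\cdot\nu,\quad\beta=E-\sigma^2.
$$
Set $S(\beta)=(1+\beta)^{-1}$ for $\beta\ge0$, and $S(\beta)=(1+|\beta|)^{-3/2}$ for $\beta<0$. Then
$$
\sum_{\mu\in\ell}w_q(\mu)\le CS(\beta). \tag{2.2}
$$
Indeed, $1+p^2+(p^2-\beta)^2$ is at least $c(1+|\beta|+p^2)^2$ when $\beta\le1$. It is at least $c\beta\big(1+(|p|-\sqrt\beta)^2\big)$ when $\beta\ge1$.

We call a line *grazing* if $\big||\sigma|-\lambda\big|\le1$. The number of grazing lines is bounded, and they satisfy $|\beta|\le3\lambda$. For the other lines, we use $|\beta|\ge\lambda\big||\sigma|-\lambda\big|$. By (2.2), their total contribution to $N_q^2$ is at most
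$$
C|f|^2\Big(\sum_{|\sigma|<\lambda-1}\frac1{\lambda(\lambda-|\sigma|)}+\sum_{|\sigma|>\lambda+1}\frac1{\lambda^{3/2}(|\sigma|-\lambda)^{3/2}}\Big)\le C\frac{\log\lambda}\lambda|f|^2.
$$
This is at most $C\lambda^{-3/4}|f|^2$, which is dominated by (2.1). It remains to show that, uniformly over the grazing lines $\ell$,
$$
\sum_{\mu\in\ell}|F(\mu)|^2w_q(\mu)\quad\text{is dominated.} \tag{2.3}
$$

### 2.3. Rational tori

**Lemma 2.1.** *Suppose that $d=2$ and that Assumption 1 holds. There are a rotation $\rho$, integers $m,K\ge1$ and a constant $C$ with the following properties.*

1. *The directions $\pm\rho\tau$ are controlled.*
2. *Every line $\ell$ contains a point $\mu_0$ such that $\mu'_l:=\rho(\mu_0+lmq)$ belongs to $\Lambda$ for all $l\in\mathbb Z$, and such that, for all $f\in\mathbb C^Y$ and $l_0\in\mathbb Z$,*
$$
\sup_{\mu\in\ell}|F(\mu)|^2\le C\sum_{l=l_0}^{l_0+K-1}|F(\mu'_l)|^2. \tag{2.4}
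$$

*Proof.* **Choice of the rotation.** Let $(q_1,q_2)$ be a basis of $\Lambda$, and define
$$
J\mu=(q_1\cdot\mu)q_2-(q_2\cdot\mu)q_1.
$$
This map is skew-symmetric, and $J\Lambda\subset\Lambda$ because scalar products are integers. Moreover $J^2=-\kappa I$, where $\kappa=|q_1|^2|q_2|^2-(q_1\cdot q_2)^2$ is a positive integer. For an integer $k\ge1$, put
$$
\rho=(I+kJ)(I-kJ)^{-1},\qquad m=1+\kappa k^2,\qquad q'=m\rho q=(1-\kappa k^2)q+2kJq.
$$
Then $\rho$ is a rotation and $q'\in\Lambda$. We choose $k$ so that:

- (a) $k\Lambda\subset\mathbb Zq+\mathbb ZJq$;
- (b) $kz=0$ in $\mathbb T$ for every $z\in Y-Y$ of finite order;
- (c) $e^{iq'\cdot z}\ne1$ for every $z\in Y-Y$ of infinite order;
- (d) the directions orthogonal to $q'$ are controlled.

Conditions (a) and (b) hold for all multiples of some integer. Distinct values of $k$ give nonparallel vectors $q'$, so (d) excludes finitely many values. If $e^{iq'\cdot z}=1$ for two nonparallel vectors $q'\in\Lambda$, then $z$ has finite order. So (c) also excludes finitely many values, and $k$ exists. Property 1 is (d).

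**Choice of $\mu_0$.** Work modulo the sublattice $(I-kJ)\Lambda$, so that $\mu\equiv kJ\mu$ for every $\mu\in\Lambda$. By (a), $kJ\mu\in\mathbb Zq+\mathbb ZJq$. Also $Jq\equiv kJ^2q=-\kappa kq$. Hence every $\mu\in\Lambda$ is congruent to a multiple of $q$.

So every line $\ell$ contains a point $\mu_0=(I-kJ)\eta$ with $\eta\in\Lambda$. Then
$$
\mu'_l=(I+kJ)\eta+lq'\in\Lambda,\qquad\mu'_0-\mu_0\in k\Lambda,\qquad q'-q\in k\Lambda. \tag{2.5}
$$

**Proof of (2.4).** Partition $Y$ into classes $A$ according to the value of $e^{iq'\cdot y}$. Let $K$ be the number of classes, and pick $y_A\in A$.

Let $y\in A$ and $z=y-y_A$. By (c), $z$ has finite order, so $kz=0$ by (b). Then (2.5) gives $e^{iq\cdot z}=e^{iq'\cdot z}=1$ and $e^{i\mu'_0\cdot z}=e^{i\mu_0\cdot z}$. Therefore $e^{-i\mu\cdot z}$ takes the same value at all points of $\ell$ and at all the $\mu'_l$. At each of these points,
$$
F(\mu)=\sum_A\varphi_Ae^{-i\mu\cdot y_A},\qquad\text{where }\varphi_A=\sum_{y\in A}f_ye^{-i\mu_0\cdot(y-y_A)}.
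$$
In particular $\sup_\ell|F|^2\le K\sum_A|\varphi_A|^2$. On the other hand,
$$
F(\mu'_{l_0+j})=\sum_A\big(\varphi_Ae^{-i\mu'_{l_0}\cdot y_A}\big)\big(e^{-iq'\cdot y_A}\big)^j,\qquad0\le j<K.
$$
This is a Vandermonde system with distinct nodes, and its matrix does not depend on $\ell$ or $l_0$. Inverting it bounds $\sum_A|\varphi_A|^2$ by the right-hand side of (2.4). ∎

*Proof of (2.3) under Assumption 1.* Since $e_{\mu+jq}-e_\mu=2j\,q\cdot\mu+j^2|q|^2$, the weights $w_q(\mu+jq)$ and $w_q(\mu)$ are comparable for $|j|\le mK$, uniformly in $\mu$ and $E$. Cut $\ell$ into blocks of $mK$ consecutive points. Each block contains the points $\mu_0+lmq$ for $K$ consecutive values of $l$. Applying (2.4) on each block gives
$$
\sum_{\mu\in\ell}|F(\mu)|^2w_q(\mu)\le C\sum_{l\in\mathbb Z}|F(\mu'_l)|^2\,w_q(\mu_0+lmq).
$$
Let $\psi$ be an angular cut-off supported in the controlled directions and equal to 1 near $\pm\rho\tau$.

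Since $\rho$ preserves lengths, $w_q(\mu_0+lmq)\le\langle e_{\mu'_l}\rangle^{-2}$. So the sum of the terms with $\psi(\mu'_l)=1$ is dominated, by (2.1).

If $\psi(\mu'_l)\ne1$, the angle between $\mu=\mu_0+lmq$ and $\mathbb R\tau$ is bounded from below. As $\ell$ is grazing, $|\mu|\ge\lambda-1$, and so $|q\cdot\mu|\ge c\lambda$. These terms add up to at most $C\lambda^{-1}|f|^2$, which is dominated by (2.1). ∎

### 2.4. Tori with controlled scatterers

*Proof of (2.3) under Assumption 2.* Fix $\mu_0\in\ell$. This time, partition $Y$ into classes $A$ according to the value of $e^{iq\cdot y}$. Each class lies on one closed geodesic of direction $\tau$. We have
$$
\sup_\ell|F|\le\sum_A|\varphi_A|,\qquad\text{where }\varphi_A=\sum_{y\in A}f_ye^{-i\mu_0\cdot y}.
$$
By (2.2), it suffices to show that each $S(\beta)|\varphi_A|^2$ is dominated.

Pick $y_A\in A$ and let $s=\nu\cdot(x-y_A)$, which is defined on $\mathbb T$ modulo $2\pi/|q|$. By Assumption 2, the compact set $\{s=0\}\times\{\pm\tau\}$ lies in $\mathcal G$. So there are $r\in\,]0,\pi/|q|[$ and a controlled operator $B=\chi\psi(D)$ such that $\chi=1$ on the strip $\{|s|<r\}$ and $\psi=1$ near $\pm\tau$. We take $r$ so small that the strip contains no point of $Y\setminus A$.

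Fix a real function $\theta_0\in C_c^\infty(]-r,r[)$ with $\theta_0(0)=1$, and put
$$
\theta(s)=\begin{cases}\theta_0(s)\cos(\sqrt\beta\,s)&\text{if }\beta\ge0,\\ \theta_0\big(\sqrt{1+|\beta|}\,s\big)&\text{if }\beta<0,\end{cases}
\qquad\Theta(x)=e^{i\mu_0\cdot x-i(\mu_0\cdot\nu)s}\,\theta(s).
$$
The gradient of the phase is $\sigma\tau$. Hence $(-\Delta-E)\Theta$ is obtained by replacing $\theta$ with $-\theta''-\beta\theta$. In both cases, a direct computation gives
$$
\|\Theta\|+\|(-\Delta-E)\Theta\|\le CS(\beta)^{-1/2}.
$$
Testing the equation of Lemma 1.1 against $\Theta$ yields
$$
\varphi_A=\big(u,(-\Delta-E)\Theta\big)-(g,\Theta). \tag{2.6}
$$

Let $Z$ be either $\Theta$ or $(-\Delta-E)\Theta$. Then $\chi Z=Z$, and the frequencies of $Z$ lie in $\ell$. Since $|\beta|\le3\lambda$, we have $\|(\nu\cdot\nabla)^4Z\|\le C\lambda^3$. On $\ell$, the condition $\psi(\mu)\ne1$ forces $|\nu\cdot\mu|\ge c\lambda$. Therefore
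$$
\|Z-B^*Z\|=\|(1-\psi(D))Z\|\le C\lambda^{-1}.
$$
Inserting this in (2.6), we get
$$
|\varphi_A|\le CS(\beta)^{-1/2}\big(\|Bu\|+\|Bg\|\big)+C\lambda^{-1}\big(\|u\|+\|g\|\big).
$$
As $S(\beta)\le1$, this proves (2.3). The proof of Proposition 2.1 is complete. ∎

## 3. Propagation of compactness

We use the following known result for the equation without scatterers.

**Theorem 3.1** ([2], [5]). *Let $M$ be a cubic torus $(\mathbb R/L\mathbb Z)^n$ of any dimension, or a rectangular 2-torus. Let $V\in C(M,\mathbb R)$, let $\omega\subset M$ be open and nonempty, and let $T>0$. Then there is $C$ such that, for all $u_0\in L^2(M)$,*
$$
\|u_0\|_{L^2(M)}^2\le C\int_0^T\|e^{it(\Delta-V)}u_0\|_{L^2(\omega)}^2\,dt.
$$

Appendix B deduces the same statement on every rational torus. So it is available under each of our assumptions.

For $U\in L^2(\mathbb R\times\mathbb T)$, we denote its norm by $\|U\|_{t,x}$ and set
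$$
\widetilde U(E)=(2\pi)^{-1/2}\int e^{iEt}U(t)\,dt.
$$

**Proposition 3.1.** *Suppose that Assumption 1 or Assumption 2 holds. Let $(u_n)$ be bounded in $L^2(]0,T[\times\mathbb T)$ and satisfy*
$$
\begin{cases}
(i\partial_t+\Delta-V)u_n=h_n&\text{in }]0,T[\times(\mathbb T\setminus Y),\\
h_n\to0&\text{in }L^2(]0,T[\times\mathbb T),\\
u_n\to0&\text{in }L^2(]0,T[\times\omega).
\end{cases}
$$
*Assume also that, for all $\zeta\in C_c^\infty(]0,T[)$ and $E_0\in\mathbb R$,*
$$
\int_{-\infty}^{E_0}\|\widetilde{\zeta u_n}(E)\|^2\,dE\to0. \tag{3.1}
$$
*Then $u_n\to0$ in $L^2(I\times\mathbb T)$ for every compact interval $I\subset\,]0,T[$.*

*Proof.* For $\zeta\in C_c^\infty(]0,T[)$, put
$$
U_n=\zeta u_n,\qquad g_n=-i\zeta'u_n-V\zeta u_n-\zeta h_n. \tag{3.2}
$$
For every $E$, the pair $(\widetilde U_n(E),\widetilde g_n(E))$ is a solution at energy $E$. We write $F_n(E,\mu)$ and $N_{q,n}(E)$ for the associated quantities. The sequences $U_n$ and $g_n$ are bounded in $L^2(\mathbb R\times\mathbb T)$. By (3.1), their mass in any region $\{E\le E_0\}$ tends to zero.

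**Step 1: the controlled region.** Let $B$ be a controlled operator. Square the inequality of Lemma 1.4 and integrate it over $E\ge E_0$. By Plancherel's theorem,
$$
\limsup_n\big(\|BU_n\|_{t,x}+\|B(VU_n)\|_{t,x}\big)\le C\varepsilon,
$$
with $C$ independent of $\varepsilon$. So both norms tend to zero. This holds for every cut-off, in particular for $\zeta'$. Hence (3.2) also gives $\|Bg_n\|_{t,x}\to0$.

**Step 2: the sources.** Integrate the bound of Proposition 2.1 over $E\ge E_1$, with $E_1$ large. For $E<E_1$, use $N_q\le\|u\|+\|g\|$. By Step 1, $\limsup_n\int N_{q,n}^2\,dE\le CE_1^{-1/2}$. Since $E_1$ is arbitrary,
$$
\int_{\mathbb R}N_{q,n}(E)^2\,dE\to0\qquad\text{for every }q\in\Lambda\setminus\{0\}. \tag{3.3}
$$

**Step 3: the nonresonant frequencies.** Let
$$
X_R=\{\mu\in\Lambda:\ |q\cdot\mu|\le R\text{ for some }q\in\Lambda\text{ with }0<|q|\le R\},
$$
and let $P_R$ be the projection on the frequencies in $\Lambda\setminus X_R$. We claim that
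$$
\lim_{R\to\infty}\limsup_n\big(\|P_RU_n\|_{t,x}+\|P_Rg_n\|_{t,x}\big)=0. \tag{3.4}
$$

First let $(u,g)$ be a solution at any real energy. Let $q\ne0$ and $R\ge\max(2,|q|^2)$. If $|q\cdot\mu|>R$, then
$$
|e_{\mu+q}-e_\mu|=\big|2q\cdot\mu+|q|^2\big|\ge|q\cdot\mu|.
$$
So one of the points $\mu'\in\{\mu,\mu+q\}$ satisfies $|e_{\mu'}|\ge|q\cdot\mu|/2$. For this point, $|e_{\mu'}|\ge R/2\ge1$ and $|q\cdot\mu'|\le4|e_{\mu'}|$. By (1.1),
$$
|\widehat u(\mu')|\le\frac2R|\widehat g(\mu')|+5|F(\mu')|\,w_q(\mu')^{1/2}.
$$
The Cauchy–Schwarz inequality then gives
$$
\sum_{|q\cdot\mu|>R}|\widehat u(\mu)|\,|\widehat u(\mu+q)|\le10\,\|u\|\big(R^{-1}\|g\|+N_q\big). \tag{3.5}
$$

Fix $b\in C_c^\infty(\omega,[0,1])$ with mean $\bar b>0$. Given $\varepsilon>0$, let $b_\varepsilon$ be a Fejér mean of $b$ with $\|b-b_\varepsilon\|_\infty\le\varepsilon$. It is nonnegative, has mean $\bar b$, and has frequencies in some ball $\{|q|\le Q\}$ with $Q\ge2$. Take $R\ge Q^2$ and expand
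$$
\int b_\varepsilon|u|^2=\sum_{|q|\le Q}\sum_\mu\widehat{b_\varepsilon}(q)\,\widehat u(\mu)\,\overline{\widehat u(\mu+q)}.
$$
We sort the terms into three groups.

- Those with $\mu,\mu+q\in X_R$ add up to $\int b_\varepsilon|u-P_Ru|^2\ge0$.
- Those with $q=0$ and $\mu\notin X_R$ add up to $\bar b\|P_Ru\|^2$.
- In the others, $q\ne0$ and one of $\mu$, $\mu+q$ lies outside $X_R$. They are bounded by (3.5), applied to $q$ or to $-q$.

Consequently,
$$
\bar b\|P_Ru\|^2\le\|u\|_{L^2(\omega)}^2+\varepsilon\|u\|^2+20\sum_{0<|q|\le Q}\|u\|\big(R^{-1}\|g\|+N_q\big).
$$
Apply this to $(\widetilde U_n(E),\widetilde g_n(E))$ and integrate in $E$. Let $n\to\infty$ using (3.3), then $R\to\infty$, then $\varepsilon\to0$. This proves (3.4) for $U_n$, for every cut-off $\zeta$.

For $\eta\in\Lambda$, we have $X_R+\eta\subset X_{R(1+|\eta|)}$. So the same limit holds for $WU_n$ when $W$ is a trigonometric polynomial and, by uniform approximation, when $W=V$. In view of (3.2), this proves (3.4) for $g_n$.

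**Step 4: the field of the sources.** Define $v_n\in L^2(\mathbb R\times\mathbb T)$ by
$$
\widetilde v_n(E,x)=\sum_\mu\frac{F_n(E,\mu)}{e_\mu-i}\,e^{i\mu\cdot x}.
$$
It is well defined by (1.2). If $|q\cdot\mu|\le R$, then $\langle e_\mu\rangle^{-2}\le(1+R^2)w_q(\mu)$. We use this on $X_R$, and (1.2) outside $X_R$:
$$
\|v_n\|_{t,x}^2\le(1+R^2)\sum_{0<|q|\le R}\int N_{q,n}^2\,dE+2\|P_RU_n\|_{t,x}^2+2\|P_Rg_n\|_{t,x}^2.
$$
By (3.3) and (3.4), $\|v_n\|_{t,x}\to0$.

**Step 5: removal of the scatterers.** Choose $\zeta=1$ near $I$, and let $z_n=U_n-v_n$. By (1.1), on the whole torus,
$$
(-\Delta-E)\widetilde z_n=\widetilde g_n-i\widetilde v_n.
$$
Hence, on $I\times\mathbb T$,
$$
(i\partial_t+\Delta-V)z_n=h_n+(V+i)v_n\longrightarrow0\quad\text{in }L^2.
$$
By Duhamel's formula, $z_n$ is the sum of a solution of the homogeneous equation and of a term which tends to zero in $C(I,L^2)$. Moreover $z_n\to0$ in $L^2(I\times\omega)$. Observability without scatterers gives $z_n\to0$ in $L^2(I\times\mathbb T)$. The same is then true of $u_n=z_n+v_n$. ∎

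## 4. Observability, control and stabilization

### 4.1. Observability estimates

We use the classical unique continuation theorem for elliptic equations with bounded potential. Since $\mathbb T\setminus Y$ is connected, a solution of $(-\Delta+V-E)u=0$ in $\mathbb T\setminus Y$ which vanishes on $\omega$ is zero.

*Proof of Theorem 0.1.* We first show that, for every $T>0$,
$$
\|u_0\|^2\le C\int_0^T\|e^{-itH}u_0\|_{L^2(\omega)}^2\,dt+C\|(H-i)^{-1}u_0\|^2. \tag{4.1}
$$
If not, there are unit vectors $u_{0,n}$ for which both terms on the right tend to zero. The functions $u_n=e^{-itH}u_{0,n}$ solve $(i\partial_t+\Delta-V)u_n=0$ away from $Y$, and
$$
\widetilde{\zeta u_n}(E)=\widetilde\zeta(E-H)u_{0,n}.
$$
Since $H$ is bounded from below, $\int_{-\infty}^{E_0}|\widetilde\zeta(E-s)|^2dE\le C\langle s\rangle^{-2}$ for $s$ in its spectrum. So the integral in (3.1) is at most $C\|(H-i)^{-1}u_{0,n}\|^2$, which tends to zero. Proposition 3.1 now contradicts $\|u_n(t)\|=1$.

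We remove the last term of (4.1) as in [4]. Let $\mathcal N_T$ be the space of $u_0$ such that $e^{-itH}u_0$ vanishes on $]0,T[\times\omega$. By (4.1) and Corollary 1.1, it is finite dimensional.

Let $u_0\in\mathcal N_T$ and $0<\varepsilon<T/2$. The vector $\varepsilon^{-1}(e^{-i\varepsilon H}-1)u_0$ belongs to $\mathcal N_{T/2}$, and its image under $(H-i)^{-1}$ has norm at most $\|u_0\|$. By (4.1) in time $T/2$, it is bounded in $L^2$ as $\varepsilon\to0$. Thus $u_0\in D(H)$, and differentiating in time gives $Hu_0\in\mathcal N_T$. If $\mathcal N_T\ne\{0\}$, it contains an eigenfunction of $H$, which vanishes on $\omega$. Unique continuation excludes this.

Finally, suppose that (0.2) fails along a sequence of unit vectors. Its weak limit points lie in $\mathcal N_T=\{0\}$. By compactness of $(H-i)^{-1}$, the right-hand side of (4.1) tends to zero along the sequence, a contradiction. ∎

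*Proof of Theorem 0.3.* Suppose that the estimate fails. Then there are $E_n\ge0$ and solutions with $\|u_n\|=1$ and $\|u_n\|_{L^2(\omega)}+\|h_n\|\to0$. After extraction, $E_n$ converges in $[0,+\infty]$.

If $E_n\to+\infty$, the functions $e^{-iE_nt}u_n$ satisfy the hypotheses of Proposition 3.1. This contradicts $\|u_n\|=1$.

If $E_n\to E<\infty$, Lemma 1.1 gives a subsequence converging in $L^2$ to a unit vector $u$. It solves $(-\Delta+V-E)u=0$ in $\mathbb T\setminus Y$ and vanishes on $\omega$. This contradicts unique continuation. ∎

### 4.2. Control and stabilization

*Proof of Theorem 0.2.* For the first part, we use the duality method of J.-L. Lions [15]. By (0.2), the bounded self-adjoint operator
$$
\mathcal S=\int_0^Te^{itH}\mathbf 1_\omega e^{-itH}\,dt
$$
is coercive, hence invertible. With the control $G(t)=\mathbf 1_\omega e^{-itH}\phi$, Duhamel's formula gives $u(T)=e^{-iTH}(u_0-i\mathcal S\phi)$. It suffices to take $\phi=i\mathcal S^{-1}(e^{iTH}u_1-u_0)$.

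For the second part, let $u(t)=e^{-it(H-ia)}u_0$ and $\mathcal D=\int_0^1\|\sqrt a\,u\|^2dt$. Then $\|u(1)\|^2=\|u_0\|^2-2\mathcal D$. By Duhamel's formula, $\|u(t)-e^{-itH}u_0\|^2\le C\mathcal D$ on $[0,1]$. Since $a$ is bounded from below on $\omega$, estimate (0.2) gives $\|u_0\|^2\le C\mathcal D$. So the flow at time 1 is a strict contraction, and the exponential decay follows. ∎

### 4.3. The Šeba billiard

**Corollary 4.1.** *Let $\Omega=\,]0,a[\times]0,b[$ with $a^2/b^2\in\mathbb Q$, let $Y\subset\Omega$ be finite, and let $V\in C(\overline\Omega,\mathbb R)$. Restrict the Dirichlet or Neumann realization of $-\Delta+V$ to the functions vanishing near $Y$, and let $H$ be a self-adjoint extension of this restriction. Then the conclusions of Theorems 0.1 and 0.2 hold in $\Omega$, for every nonempty open set $\omega\subset\Omega$.*

*Proof.* Extend functions to the rational torus $\mathbb R^2/(2a\mathbb Z\times2b\mathbb Z)$ by odd reflections in the Dirichlet case, and by even reflections in the Neumann case. Extend $V$ by even reflections. Solutions in $\Omega$ become solutions on the torus away from the finitely many images of $Y$. Lemma 1.1 and Proposition 3.1 require no condition at these points. The proofs of Corollary 1.1 and of Theorems 0.1 and 0.2 therefore apply unchanged. ∎

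## Appendix A. Proof of Lemma 1.2

Let $\delta=\lambda^{-1/4}$ and fix a nonzero $\varphi\in C_c^\infty(]-1,1[,[0,1])$. Set
$$
\Phi(\xi)=\psi(\xi)^2\varphi\Big(\frac{|\xi|-\lambda}\delta\Big),\qquad\widehat\Phi(x)=\int_{\mathbb R^d}\Phi(\xi)e^{-i\xi\cdot x}\,d\xi.
$$
Choose representatives in $\mathbb R^d$ of the points of $Y$. Poisson's formula gives, for a constant $c_\Lambda>0$,
$$
\sum_{\mu\in\Lambda}\Phi(\mu)|F(\mu)|^2=c_\Lambda\sum_{y,y'\in Y}f_y\overline{f_{y'}}\sum_{\gamma\in\Gamma}\widehat\Phi(y-y'+\gamma). \tag{A.1}
$$
The terms with $y=y'$ and $\gamma=0$ add up to $c_\Lambda\widehat\Phi(0)|f|^2\ge c\,\delta\lambda^{d-1}|f|^2$.

In the other terms, $x=y-y'+\gamma$ stays away from $0$, and
$$
|\widehat\Phi(x)|\le C\delta\lambda^{d-1}\min\big((\lambda|x|)^{-(d-1)/2},\ (\delta|x|)^{-40}\big).
$$
The first bound follows from polar coordinates and the stationary phase estimate for a smooth density on the sphere. The second follows by integration by parts, since $\|\partial^\alpha\Phi\|_{L^1}\le C_\alpha\delta^{1-|\alpha|}\lambda^{d-1}$.

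We use the first bound for $|x|\le\lambda^{3/10}$ and the second beyond. These terms of (A.1) then add up to at most
$$
C\delta\lambda^{d-1}|f|^2\Big(\lambda^{-\frac{d-1}2+\frac{3(d+1)}{20}}+\lambda^{\frac{3d}{10}-2}\Big).
$$
Both exponents in the parentheses are negative for $d=2,3$. So the left-hand side of (A.1) is at least $c\,\delta\lambda^{d-1}|f|^2$ for large $\lambda$.

On the support of $\Phi$, we have $\langle e_\mu\rangle\le C\delta\lambda$. Therefore
$$
\sum_\mu\psi(\mu)^2\frac{|F(\mu)|^2}{\langle e_\mu\rangle^2}\ge c\,\frac{\delta\lambda^{d-1}}{(\delta\lambda)^2}|f|^2=c\,\lambda^{d-11/4}|f|^2.\qquad∎
$$

## Appendix B. Rational tori without scatterers

We check that Theorem 3.1 extends to every torus satisfying Assumption 1.

The Gram–Schmidt process over $\mathbb Q$ gives an orthogonal basis $p_1,\dots,p_d$ of $\mathbb R^d$ made of vectors of $\Lambda$. Each integer $|p_j|^2$ is a sum of four squares. Sending $p_j$ to an integer vector of the same length in the $j$-th factor of $(\mathbb R^4)^d$ defines a linear isometry $\iota:\mathbb R^d\to\mathbb R^{4d}$. The $p_j$ span a sublattice of finite index $N$ in $\Lambda$, so $\iota\Lambda\subset N^{-1}\mathbb Z^{4d}$.

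It follows that $\iota^*$ maps $2\pi N\mathbb Z^{4d}$ into $\Gamma$. It induces a surjective homomorphism $\varpi$ from the cubic torus $(\mathbb R/2\pi N\mathbb Z)^{4d}$ onto $\mathbb T$. This map preserves the normalized measures. Since $\iota^*\iota=I$, it satisfies $\Delta(u\circ\varpi)=(\Delta u)\circ\varpi$. Theorem 3.1, applied to $u_0\circ\varpi$, $V\circ\varpi$ and $\varpi^{-1}(\omega)$, gives the estimate on $\mathbb T$. ∎

## References

[1] S. Albeverio, F. Gesztesy, R. Høegh-Krohn and H. Holden. *Solvable Models in Quantum Mechanics*. Springer, 1988.

[2] N. Anantharaman and F. Macià. Semiclassical measures for the Schrödinger equation on the torus. *J. Eur. Math. Soc.* 16, 2014.

[3] M. Baake. Solution of the coincidence problem in dimensions $d\le4$. In *The Mathematics of Long-Range Aperiodic Order*. Kluwer, 1997.

[4] C. Bardos, G. Lebeau and J. Rauch. Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary. *SIAM J. Control Optim.* 30, 1992.

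[5] J. Bourgain, N. Burq and M. Zworski. Control for Schrödinger operators on 2-tori: rough potentials. *J. Eur. Math. Soc.* 15, 2013.

[6] N. Burq and H. Zhu. Observability of Schrödinger propagators on tori in rough settings. arXiv:2509.23965.

[7] N. Burq and M. Zworski. Control for Schrödinger operators on tori. *Math. Res. Lett.* 19, 2012.

[8] Y. Colin de Verdière. Pseudo-laplaciens I. *Ann. Inst. Fourier* 32, 1982.

[9] A. Haraux. Séries lacunaires et contrôle semi-interne des vibrations d'une plaque rectangulaire. *J. Math. Pures Appl.* 68, 1989.

[10] S. Jaffard. Contrôle interne exact des vibrations d'une plaque rectangulaire. *Portugal. Math.* 47, 1990.

[11] V. Komornik. On the exact internal controllability of a Petrowsky system. *J. Math. Pures Appl.* 71, 1992.

[12] P. Kurlberg and L. Rosenzweig. Superscars for arithmetic toral point scatterers. *Comm. Math. Phys.* 349, 2017.

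[13] P. Kurlberg and H. Ueberschär. Quantum ergodicity for point scatterers on arithmetic tori. *Geom. Funct. Anal.* 24, 2014.

[14] G. Lebeau. Contrôle de l'équation de Schrödinger. *J. Math. Pures Appl.* 71, 1992.

[15] J.-L. Lions. *Contrôlabilité exacte, perturbations et stabilisation de systèmes distribués*, Tome 1. Masson, 1988.

[16] Z. Rudnick and H. Ueberschär. Statistics of wave functions for a point scatterer on the torus. *Comm. Math. Phys.* 316, 2012.

[17] P. Šeba. Wave chaos in singular quantum billiard. *Phys. Rev. Lett.* 64, 1990.

[18] H. Ueberschär. Quantum chaos for point scatterers on flat tori. *Phil. Trans. R. Soc. A* 372, 2014.

[19] N. Yesha. Eigenfunction statistics for a point scatterer on a three-dimensional torus. *Ann. Henri Poincaré* 14, 2013.

[20] M. Zworski. *Semiclassical Analysis*. American Mathematical Society, 2012.
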